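# Theory of the α-Relaxation of Kinetically Constrained Models

Claude

*Autonomous unpublished manuscript*

## Abstract

On the Bethe lattice, the persistence of the Fredrickson-Andersen model is described by the critical equation of Mode-Coupling Theory as long as it stays close to its plateau. We obtain the equation for the rest of the relaxation, from the plateau down to zero. For the oriented model, at every connectivity and facilitation with a discontinuous transition, we prove that the set of times at which a spin is frozen has a scaling limit. This limit is the unique solution of a fixed-point equation. Time-temperature superposition follows, and the Mode-Coupling equation is recovered at short times with no assumption on the dynamics. For the unoriented model we prove that, at large connectivity, the α-relaxation converges to the unique solution of a closed equation for the persistence alone.

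## 1 Introduction

A liquid cooled towards its glass transition relaxes in two steps, and Mode-Coupling Theory (MCT) [1] makes a separate prediction for each. In the β regime, correlators stay close to a plateau and their deviation from it obeys a universal equation. In the α regime they decay from the plateau to zero along a master curve, which depends on temperature only through one time scale. The second statement is known as time-temperature superposition. Kinetically constrained models show the same two steps although their thermodynamics is trivial [2]. On the Bethe lattice the Fredrickson-Andersen (FA) model [3] has a sharp arrest transition [4], and Sellitto found both scaling laws in simulations [5].

Perrupato and Rizzo explained the first law [6]. They classified the histories of a blocked spin by the number of times its blocking neighbours switch. They then truncated the expansion after one switch, on the basis of a hierarchy observed numerically. The method has been extended to the Kob-Andersen model [7] and, under a re-equilibration assumption, to the next order at continuous transitions [8]. These expansions apply only near the plateau, because in the α regime no number of switches is negligible.

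For the α regime there is an approximate memory kernel [9], and a scaling analysis of a related static quantity, the size of minimal rearrangements [10]. Rigorous work has established a spectral gap throughout the liquid phase [11] and power-law bounds at a continuous transition [12]. To our knowledge, *the α master curve has been neither shown to exist nor characterized by an equation*. This is the problem we address.

Each site of the $z$-regular tree carries a spin, which in equilibrium is negative with probability $p=1-q$. Each site has a Poisson clock of rate one. If at least $f$ neighbours are positive when it rings, the spin is *updated*, that is, redrawn from equilibrium. The persistence $\phi(t)$ is the equilibrium probability that a spin is negative throughout $[0,t]$.

The *cavity process* is the dynamics on a rooted branch when the missing neighbour of the root is held negative, and $\hat\phi(t)$ is the persistence of its root. Set
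$$k=z-1,\qquad r=z-f .$$
The root is blocked when at least $r$ of its $k$ children are negative. In the *oriented* model [11] this rule holds at every site, so a spin ignores its parent. We write $\hat\phi$ for the persistence of that model too. We assume $2\le f\le z-2$, the range in which the transition is discontinuous.

The two models have the same statics. Define
$$F(x)=\mathbb P\big(\mathrm{Bin}(k,x/k)\ge r\big),\qquad \kappa=\min_{x>0}\frac{x}{F(x)}, \tag{1}$$
and let $x_c$ be the minimizer. Then $p_c=\kappa/k$, and the plateau of $\hat\phi$ is $x_c/k$. For $k=\infty$ the binomial variable becomes a Poisson variable of mean $x$.

According to [6], the deviation $\Delta$ from the plateau obeys
$$\frac{d}{dt}\int_0^t\Delta(t-s)\Delta(s)\,ds-\lambda\,\Delta(t)^2=\sigma ,\tag{2}$$
with $\sigma\propto p-p_c$ and
$$\lambda=\frac12+\frac{(r-1)(k-x_c)}{2(k-r)\,x_c}=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)} .\tag{3}$$
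The second equality defines the von Schweidler exponent $b\in(0,1)$. For $z=4$, $f=2$ one has $\lambda=2/3$ and $b\approx0.697$.

For $p<p_c$ we define the α time $\tau$ by $k\hat\phi(\tau)=x_c/2$. On this scale the natural object is the set $\mathcal N\subset\mathbb R$ of times at which a spin is *frozen* in the negative state. It is a stationary random open set.

Given $k$ independent copies of $\mathcal N$, let $\mathcal B$ be the set of times that belong to at least $r$ of them. Let $\mathcal{TN}$ be obtained by keeping each connected component of $\mathcal B$ independently with probability $p_c$. Our equation for the α regime is the recursive distributional equation [13]
$$\mathcal{TN}=\mathcal N\quad\text{in law},\tag{4}$$
and the master curve is $\Psi(t)=k\,\mathbb P([0,t]\subset\mathcal N)$. Throughout, $K$ denotes a finite union of compact intervals of positive length.

**Theorem 1 (oriented model, all $2\le f\le z-2$).**

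(a) *Up to the unit of time, Eq. (4) has exactly one stationary solution with non-constant $\Psi$. This $\Psi$ decays from $x_c$ to $0$. We fix the unit by $\Psi(1)=x_c/2$.*

(b) *As $p\uparrow p_c$, the probability that a spin is negative throughout $\tau K$ converges to $\mathbb P(K\subset\mathcal N)$. In particular $k\hat\phi(\tau t)\to\Psi(t)$, uniformly for $t\ge t_0>0$. The normalized spin autocorrelation converges to $\Psi/\kappa$.*

(c) *As $t\to0$, $\Psi(t)=x_c-At^b+O(t^{2b})$, with $A>0$ and $b$ given by (3).*

(d) *Let $\mathcal N_0$ be stationary with $k\,\mathbb P(0\in\mathcal N_0)=x_c$. Suppose that $k\,\mathbb P([0,t]\subset\mathcal N_0)$ and $k\,\mathbb P(\{0,t\}\subset\mathcal N_0)$ both equal $x_c-(A+o(1))t^b$. Then the iterates $\mathcal T^\ell\mathcal N_0$ converge to the solution.*

At large connectivity the equation closes on $\Psi$ alone. A convex function $\Psi$ with $\Psi(\infty)=0$ defines a Poisson process of intervals $(s,s+u)$ with intensity $ds\,\Psi''(du)$. The mean number of intervals containing $[0,t]$ is $\Psi(t)$. Let $\mathcal B_m$ be the set of times covered by at least $m$ intervals.

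**Theorem 2 (unoriented model).** *Fix $r=z-f\ge2$, and let $\kappa,x_c,b$ take their $k=\infty$ values. The equation*
$$\Psi(t)=\kappa\,\mathbb P\big([0,t]\subset\mathcal B_r\big)\tag{5}$$
*has exactly one continuous convex solution with $\Psi(1)=x_c/2$ and $\Psi(\infty)=0$. It has the expansion of Theorem 1(c). For every $t_0>0$,*
$$\lim_{z\to\infty}\ \limsup_{p\uparrow p_c}\ \sup_{t\ge t_0}\Big(\big|k\hat\phi(\tau t)-\Psi(t)\big|+\big|k\phi(\tau t)-\kappa\,\mathbb P([0,t]\subset\mathcal B_{r+1})\big|\Big)=0 .$$

For the unoriented model, superposition is thus proved up to an error that vanishes as $z\to\infty$. We do not prove that it is exact at finite $z$. We also do not determine how $\tau$ diverges.

The paper is organized as follows. In Sec. 2 we derive Eq. (4), obtain Eq. (2) as its short-time limit, and prove uniqueness. In Sec. 3 we treat the unoriented model, and Sec. 4 concludes. Static facts are collected in App. A, and two technical estimates are proved in Apps. B and C.

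## 2 Dynamical equations in the α regime

### 2.1 The scaling limit

Attach an *auxiliary* site to the roots of $k$ independent cavity processes. It can be updated when fewer than $r$ of these roots are negative, and it does not act back on them. In the oriented model it is a copy of the root. In the unoriented model it evolves like the root until it first turns positive. In both cases its persistence is $\hat\phi$, and it has the following property.

**(P)** Given the branches and the update times, the values of the auxiliary spin between successive updates are independent, each negative with probability $p$.

In App. B we show that $\hat\phi$ is completely monotone, that $\tau$ is finite and diverges as $p\uparrow p_c$, and that for $1\le h\le t$
$$\hat\phi(t)\le pF(k\hat\phi(h))+C\big[\sqrt{h/t}+\hat\phi(h)-\hat\phi(2h)\big].\tag{6}$$

Take any sequence $p\uparrow p_c$. Consider the closure of the set of times, in units of $\tau$, at which the root is positive. The closed subsets of $\mathbb R$ form a compact metrizable space in the Fell topology [14], so this set converges in law along a subsequence. Let $\mathcal N$ be the complement of the limit.

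In this topology, avoiding a compact set is an open condition and avoiding an open set is a closed one. Moreover, the convex functions $\hat\phi(\tau t)$ are equicontinuous for $t\ge t_0$. Hence the probability of being negative throughout $\tau K$ converges to $\mathbb P(K\subset\mathcal N)$. In particular $k\hat\phi(\tau t)\to\Psi(t)$.

Pass to the limit in (6). Letting $h\to0$ gives $\Psi(0)\le\kappa F(\Psi(0))$. Letting $t\to\infty$ and then $h\to\infty$ gives the same inequality for $\Psi(\infty)$. By App. A both numbers lie in $\{0,x_c\}$. Since $\Psi(1)=x_c/2$, in both models
$$\Psi(0)=x_c,\qquad\Psi(\infty)=0 .\tag{7}$$

### 2.2 A discrete map

We control $\mathcal N$ by sampling it on a grid. The law of a stationary $0/1$ sequence is determined by the numbers
$$g(S)=k\,\mathbb P(\text{the sequence equals }1\text{ on }S),$$
where $S\subset\mathbb Z$ is finite and non-empty.

Take $k$ independent sequences, and let $B$ be the set of sites where at least $r$ of them equal $1$. Let $\nu$ be the number of runs of $B$, that is, maximal blocks of consecutive sites, that meet $S$. With $p=p_c$, define
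$$Rg(S)=k\,\mathbb E\big[p^{\nu}\,\mathbf 1\{S\subset B\}\big]=\kappa\,\mathbb P(\tilde S\subset B).\tag{8}$$
Here $\tilde S$ is obtained by filling each gap between consecutive points of $S$ independently with probability $q$. The two expressions agree because a gap contributes a factor $1$ if it lies in $B$, and a factor $p$ otherwise.

For a mesh $\eta>0$ we sample on points or on cells:
$$g^+(S)=k\,\mathbb P(\eta S\subset\mathcal N),\qquad g^-(S)=k\,\mathbb P(\eta S+[0,\eta]\subset\mathcal N).$$
We also define
$$\Delta(t)=x_c-\Psi(t),\qquad D(t)=k\,\mathbb P(\{0,t\}\subset\mathcal N)-\Psi(t).$$
Thus $D/k$ is the probability of being frozen at $0$ and at $t$ with a hole in between, and $0\le D\le\Delta$.

In the oriented model the limit satisfies, for every $\eta$ and $t$,
$$g^+\le Rg^+,\qquad g^-\ge Rg^-,\tag{9}$$
$$D(t)\le kp^2\,\mathbb P\big(\{0,t\}\subset\mathcal B,\ \text{fewer than $r$ copies contain }[0,t]\big).\tag{10}$$
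We prove these bounds for the auxiliary site before taking the limit, with times in units of $\tau$.

*Cells.* If $r$ branches are negative throughout a cell, there is no update in that cell. The spin is therefore constant along each run of $B$. When $S\subset B$, property (P) shows that it is negative on the cells of $S$ with conditional probability at least $p^\nu$. This gives the second inequality in (9).

*Points.* Give a spin the entry $1$ at site $j$ if it is negative throughout $[j\eta,j\eta+h]$, where $h<\eta$. Call $j$ exceptional if the auxiliary spin has entry $1$ while $j\notin B$. By (P) this has probability
$$\hat\phi(\tau h)-pF(k\hat\phi(\tau h)),$$
which by (7) vanishes when $p\uparrow p_c$ and then $h\to0$.

Suppose that no site from $\min S$ to $\max S$ is exceptional, and that the auxiliary spin has entry $1$ on $S$. Then $S\subset B$. Between any two runs that meet $S$ the spin turns positive, so it is updated there. By (P) this event has probability at most $\mathbb E[p^\nu\mathbf 1\{S\subset B\}]$, which gives the first inequality in (9).

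*Holes.* Use two such short intervals at the ends of $[0,t]$. A spin that is negative on both, but not in between, has been updated. This is impossible if $r$ branches stay negative throughout, and otherwise (P) supplies a factor $p^2$. This gives (10).

For the unoriented model the same arguments give
$$\Psi(n\eta)\le Rg^+(\{0,\dots,n\}),\qquad\Psi((n+1)\eta)\ge Rg^-(\{0,\dots,n\}).\tag{11}$$

We call a stationary random open set *admissible* if $\Psi(0)=x_c$, $\Psi$ is not constant, and (9) and (10) hold. Every limit of the oriented model is admissible.

For any stationary $\mathcal N$, the point samples of $\mathcal{TN}$ are at most $Rg^+$ and its cell samples are at least $Rg^-$. Indeed, a point outside $\mathcal B$ separates two components, while consecutive cells of $B$ lie in one component. A solution of (4) also has $\Psi(0)=\kappa F(\Psi(0))$, and it satisfies (10) because a hole separates two components. So every solution of (4) with non-constant $\Psi$ is admissible.

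We include the case $k=\infty$. There $p=0$, the $k$ copies are replaced by the Poisson intervals, $g$ counts intervals, and $D=0$. Since $g(S)$ and $Rg(S)$ then depend only on the ends of $S$, (9) reduces to (11). The arguments below single out a few distinct branches and use the independence of the others. For a Poisson process this step is the Mecke formula [15], so they apply unchanged. Constants $C,c>0$ may depend on $k$ and $r$.

### 2.3 The hierarchy and the Mode-Coupling equation

Let $\mathcal N$ be admissible. By stationarity,
$$\Psi(t)-\Psi(t+h)=k\,\mathbb P([0,t]\subset\mathcal N,\ [-h,t]\not\subset\mathcal N),$$
which is non-increasing in $t$. So $\Delta$ is concave and non-decreasing. It is continuous at $0$ and vanishes only there.

The mean number of copies that contain a given point of $[0,t]$, but not the whole interval, is $\Delta(t)$. The event in (10) can occur in two ways. Either two such copies contain an endpoint, or a single copy contains both endpoints and exactly $r-1$ others contain $[0,t]$. The probability that exactly $r-1$ out of $k-1$ copies contain $[0,t]$ is $F'(\Psi)$. Hence
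$$D\le p\kappa\,[F'(\Psi)D+2\Delta^2].$$
Since $\kappa F'(\Psi)=1+O(\Delta)$ and $D\le\Delta$, we get $(1-p)D\le C\Delta^2$, that is,
$$D(t)\le C\Delta(t)^2 .\tag{12}$$
This is the origin of the hierarchy. One frozen interval passes from children to parent with the critical weight $\kappa F'(x_c)=1$. A pair of intervals requires the parent to be drawn negative twice, so it passes with weight $p<1$.

We now carry out the switch expansion of [6] with a bound on the remainder. Fix $t=n\eta$ and write $\Delta=\Delta(t)$. Let $o(1)$ refer to $\eta\to0$. Let $g$ be either $g^+$ or $g^-$, and put $\gamma(m)=g(\{0,\dots,m\})$. By (12), uniformly in $m\le n$,
$$\gamma(m)=x_c-\Delta(m\eta)+O(\Delta^2)+o(1).\tag{13}$$

Call a sequence *full* if it equals $1$ on the window $\{0,\dots,n\}$. Call it *active at $j$* if it equals $1$ at $j$ and is not full. The mean number of sequences active at a given site is at most $\Delta$. By (12), the mean number that equal $1$ at two given sites, with a $0$ in between, is $O(\Delta^2)$. The window can lie in $B$ in three ways.

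*No switch.* At least $r$ sequences are full. This has probability $F(\gamma(n))$.

*One switch.* Exactly $r-1$ sequences are full, and the initial block of ones of a non-full sequence covers the window together with the final block of another. The expected number of such ordered pairs is $W(\gamma(n))J_n$, where
$$W(x)=(1-1/k)\,\mathbb P(\mathrm{Bin}(k-2,x/k)=r-1),$$
$$J_n=\sum_{m=0}^{n-1}[\gamma(n-m-1)-\gamma(n-m)]\,[\gamma(m)-\gamma(n)] .$$
Here $m$ is the last zero of the second sequence. Two different pairs require three sequences active at an end, or two sequences active at both ends. By inclusion-exclusion, the probability of one switch is therefore $W(\gamma(n))J_n+O(\Delta^3)$.

*Anything else.* This has probability $O(\Delta^3)$. If at most $r-2$ sequences are full, then two are active at each end, and the estimate just used applies. Otherwise, choose a sequence $i$ active at $n$, and let $m$ be its last zero. Some other sequence $i'$ is active at $m$. It is not identically $1$ on $\{0,\dots,m\}$, since that would be one switch. Some sequence is active at $0$, and there are three cases:

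- It is $i$, which then has a hole between $0$ and $n$.
- It is $i'$, which then has a hole between $0$ and $m$.
- It is a third sequence.

The site $m$ depends only on $i$. By independence, each case has probability $O(\Delta^3)$.

To evaluate $J_n$, put $d(m)=\gamma(0)-\gamma(m)$. Then $d(n)^2-J_n$ is the mass of $\{m+m'\le n\}$ under the product of two measures with distribution function $d$. Replace $d(m)$ by $\Delta(m\eta)$ in one factor at a time. By (13),
$$J_n=\Delta^2-Q(t)+O(\Delta^3)+o(1),\qquad Q(t)=\int_0^t\Delta(t-s)\,d\Delta(s).$$
By App. A, $F''(x_c)=2(\lambda-1)W(x_c)$. Expanding $\kappa F$ around $x_c$, we find on the window
$$Rg-g=\kappa W(x_c)\,[\lambda\Delta^2-Q]+O(\Delta^3)+o(1).$$
By (9) the left side is non-negative for $g^+$ and non-positive for $g^-$. Therefore
$$|Q(t)-\lambda\Delta(t)^2|\le C\Delta(t)^3 .\tag{14}$$
This is Eq. (2) at $\sigma=0$, with a controlled remainder. In App. C we show that it implies
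$$\Delta(t)=At^b\,(1+O(t^b)),\qquad A>0 .\tag{15}$$
We call $A$ the amplitude.

### 2.4 The amplitude determines the whole relaxation

Take two admissible laws, labelled $1$ and $2$, with amplitudes $A_1>A_2$. Define
$$e(S)=g_1^+(S)-g_2^-(S),\qquad M(T)=\limsup_{\eta\to0}\ \max_{\eta\,\mathrm{diam}S\le T}\ \max\{e(S),0\}.$$
We claim that $M(T)=0$ for every $T$.

*Short times.* With $u=\eta\,\mathrm{diam}S$ we have
$$g_1^+(S)\le x_c-\Delta_1(u)+D_1(u),\qquad g_2^-(S)\ge x_c-\Delta_2(u)-\Delta_2(\eta).$$
By (12) and (15), $M(T_0)=0$ for some $T_0>0$.

*One step of the map.* Draw the sequences from the mixture $\theta g_1^++(1-\theta)g_2^-$, and differentiate (8) in $\theta$. Single out one sequence, and let $N_j$ be the number of the others that equal $1$ at $j$. Then $\tilde S\subset B$ exactly when $N\ge r-1$ on $\tilde S$ and the chosen sequence equals $1$ on
$$S'=\{j\in\tilde S:\ N_j=r-1\}.$$
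With the convention $e(\emptyset)=0$, (9) gives
$$e(S)\le Rg_1^+(S)-Rg_2^-(S)=\kappa\int_0^1d\theta\ \mathbb E\big[\mathbf 1\{N\ge r-1\text{ on }\tilde S\}\,e(S')\big].\tag{16}$$
All weights on the right are non-negative, and $S'$ lies between the ends of $S$.

*Extension in time.* Let $T\ge T_0$, and take $S$ with $\min S=0$ and $T<\eta\max S\le T+h$. If $S'$ has no point in $[0,h/\eta]$, then $\eta\,\mathrm{diam}S'\le T$. Let $E$ be the event that $N\ge r-1$ on $\tilde S$ and $S'$ does have such a point. On $E$ we have $N_0\ge r-1$, and we consider two cases.

If $N_0\ge r$, some sequence falls from $1$ to $0$ within $[0,h/\eta]$. This has probability at most $\Delta_1(h)+\Delta_2(h)+o(1)$.

The event $N_0=r-1$ has probability $F'(x_c)+o(1)=1/\kappa+o(1)$, but part of it lies outside $E$. To see this, fix a small $t_1\le T_0$ and put $j_1=\lfloor t_1/\eta\rfloor$. At the sites $(0,j_1)$, the mean number of sequences with entries $(1,0)$ is at least
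$$\min_{i=1,2}\,[\Delta_i(t_1)-D_i(t_1)]-o(1),$$
and the minimum is positive by (12). The entries $(1,1)$ and $(0,0)$ also have weights bounded below when $t_1$ is small. So with probability at least $c$, one sequence has $(1,0)$, exactly $r-2$ have $(1,1)$, and the rest have $(0,0)$. Then $N_0=r-1$ and $N_{j_1}=r-2$. Independently, $j_1\in\tilde S$ with probability at least $q$, and in that case $E$ fails.

Altogether,
$$\kappa\,\mathbb P(E)\le1-\kappa qc+\kappa[\Delta_1(h)+\Delta_2(h)]+o(1).$$
Choose $h$ small enough that the right side is at most $1-c'$, with $c'>0$. Neither $h$ nor $c'$ depends on $T$. Since $\kappa\ge1$, (16) gives
$$M(T+h)\le\kappa M(T)+(1-c')M(T+h).\tag{17}$$
As $M$ is bounded, $M(T)=0$ implies $M(T+h)=0$. This proves the claim.

### 2.5 Proof of Theorem 1

Write $g(K)=k\,\mathbb P(K\subset\mathcal N)$ and $S_\eta=\{j:\ j\eta\in K\}$. Then $g(K)\le g^+(S_\eta)$, and $g^-(S_\eta)\to g(K)$ by continuity of $\Psi$. The claim therefore gives $g_1(K)\le g_2(K)$ whenever $A_1>A_2$.

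The dilated set $(1+\epsilon)\mathcal N$ is admissible and has a smaller amplitude. Its functional $g_\epsilon(K)$ tends to $g(K)$ as $\epsilon\to0$. So two admissible laws with equal amplitudes have the same $g(K)$ for all $K$. These numbers determine the law [14]. Hence *there is only one admissible law, up to the unit of time*.

Next, let $g_{\mathcal T}$ be the functional of $\mathcal{TN}$. Applying the equality in (16) to $\mathcal N$ and its dilation gives
$$\max\{g(K),g_{\mathcal T}(K)\}\le Rg^+(S_\eta)\le Rg_\epsilon^-(S_\eta)+o(1)\le\min\{g_\epsilon(K),g_{\epsilon,\mathcal T}(K)\}+o(1).\tag{18}$$
Letting $\eta\to0$ and then $\epsilon\to0$ shows that $g=g_{\mathcal T}$, which is Eq. (4).

Together with (7) and (15), this proves (a) and (c). All subsequential limits have $\Psi(1)=x_c/2$, so they coincide. The convergence in (b) follows, and it is uniform by monotonicity and (7).

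By (P), the normalized spin autocorrelation is the probability of no update in $[0,t]$. It is at most $\hat\phi/p$, and at least the probability that every cell lies in $B$. By (18) applied to a contraction of $\mathcal N$, both bounds tend to $\Psi/\kappa$.

For (d), compare $\mathcal T^\ell\mathcal N_0$ from above with the solution of amplitude $A-\epsilon$, and from below with that of amplitude $A+\epsilon$. Let $M_\ell(T)$ be the larger of the two corresponding quantities $M(T)$. The hypothesis gives $M_0(T_0)=0$ for small $T_0$, and (16) then gives $M_\ell(T_0)=0$ for all $\ell$. The estimate of $\mathbb P(E)$ involves only times below $T_0$, so it holds uniformly in $\ell$. Thus
$$M_{\ell+1}(T+h)\le\kappa M_\ell(T)+(1-c')M_\ell(T+h).$$
By induction on $T$, $M_\ell(T)\to0$. Letting $\epsilon\to0$ completes the proof. ∎

## 3 The unoriented model at large connectivity

Every solution of (5) in the stated class is admissible for $k=\infty$. Section 2 therefore gives uniqueness and the short-time expansion. It remains to prove convergence, which will also give existence.

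For each $k$, take any subsequential limit $p\uparrow p_c$ of the unoriented model, with functions $\Psi_k$ and $D_k$. The $\Psi_k$ are convex and uniformly bounded. Along a subsequence $k\to\infty$ they converge for $t>0$ to some $\Psi$ with $\Psi(1)=x_c/2$.

*Holes become negligible.* Let $v$ be the probability, given the initial configuration, that the root stays negative for a time $h$. Let $-L$ be the generator of the cavity process, with Dirichlet form $\mathcal E$. By reversibility, the probability that the root is negative on both $[-h,0]$ and $[t,t+h]$ is $\langle v,e^{-tL}v\rangle$. This is convex and decreasing in $t$, and its Laplace transform at $s$ is
$$\sup_w\ \{2\langle v,w\rangle-s\langle w,w\rangle-\mathcal E(w)\}.$$

Replacing the root by the auxiliary site leaves $v$ unchanged and only removes allowed moves. It therefore lowers $\mathcal E$ and raises the Laplace transform. This comparison of forms is the one used in [11]. For the auxiliary site, (P) bounds the probability by $\hat\phi(t+2h)+p^2$. In units of $\tau$, letting $p\uparrow p_c$ and then $h\to0$, we obtain
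$$\int_0^\infty e^{-t}D_k(t)\,dt\le kp_c^2\longrightarrow0 .$$
The function $D_k\ge0$ is the difference of two uniformly bounded convex decreasing functions. Hence $D_k(t)\to0$ for every $t>0$.

*Poisson limit.* Fix a grid and a finite window. It follows that $g^-(S)\to\Psi(\eta\,\mathrm{diam}S+\eta)$. Likewise $g^+(S)\to\Psi(\eta\,\mathrm{diam}S)$ if $|S|\ge2$, while $g^+(S)\to x_c$ for a single point. The numbers of branches showing each non-zero pattern thus converge to independent Poisson variables. Only patterns with a single block of ones survive. The inequalities (11) pass to the limit.

*End values.* Take $t=n\eta$ and sample on points. Full patterns have intensity $\Psi(t)$. The other patterns with two adjacent ones have total intensity at most $n[\Psi(t/n)-\Psi(t)]$. If none of these is present and fewer than $r$ patterns are full, each site of the window needs its own isolated $1$. Therefore (11) gives
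$$\Psi(t)\le\kappa\Big\{F(\Psi(t))+n[\Psi(t/n)-\Psi(t)]+(1-e^{-x_c})^{n+1}\Big\}.$$
Let $t\to0$ or $t\to\infty$, and then $n\to\infty$. As in Sec. 2.1, we find $\Psi(0^+)=x_c$ and $\Psi(\infty)=0$.

The limiting patterns are then exactly the samples of the Poisson intervals defined by $\Psi$. So $\Psi$ is admissible for $k=\infty$. By Sec. 2.5 it solves (5) and does not depend on the subsequences chosen. This proves the statement on $\hat\phi$, with uniformity again following from monotonicity.

*The site persistence.* The function $\phi$ is the persistence of an auxiliary site with $z$ branches and threshold $r+1$. The bound (6) holds for this site too (App. B), so exceptional sites again have vanishing probability. Any limit of $k\phi(\tau t)$ therefore obeys the bounds (11) with threshold $r+1$. So does $\kappa\,\mathbb P([0,t]\subset\mathcal B_{r+1})$. The equality in (16) holds for any threshold, and the argument of (18) shows that the two functions coincide. ∎

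The same proof applies to the oriented model, so the two models share their master curve as $z\to\infty$. For $r=2$ the constant $x_c$ solves $e^x=1+x+x^2$. This gives $x_c\approx1.793$, $\kappa\approx3.351$ and $\lambda\approx0.779$.

## 4 Conclusions

We have obtained exact equations for the entire α-relaxation: Eq. (4) for the oriented FA model at any connectivity, and Eq. (5) for the unoriented model at large connectivity. They sum all orders of the switch expansion, and their solutions are unique. The equation of Perrupato and Rizzo is their short-time limit, and in this regime its hierarchy is a consequence of the dynamics.

For the oriented model with $z=4$, $f=2$, Theorem 1 shows that $b$ corresponds to $\lambda=2/3$, as in [6], and not to the value $839/864$ proposed in [9].

Part (d) gives a way to compute the master curve. One can start from a union of Poisson intervals in which the mean number containing $[0,t]$ is $y\max\{1-t^b,0\}$, with $1-e^{-y}=x_c/k$. This set satisfies the hypothesis of (d) with $A=kye^{-y}$.

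Exact superposition in the unoriented model at finite $z$ remains open. There a positive spin acts back on its children, and the law of $\mathcal N$ no longer obeys a closed recursion.

## Appendix A: The Statics for General $(f,z)$

The derivative $F'(x)=\mathbb P(\mathrm{Bin}(k-1,x/k)=r-1)$ first increases and then decreases. So $xF'-F$ starts from $0$, rises, and then falls to $-1$. It has a single positive zero $x_c<k$, at which $F''<0$. Consequently
$$\kappa F(x)\le x\ \text{ with equality only at }0\text{ and }x_c,\qquad\kappa F'(x_c)=1 .$$
For finite $k$ we also have $p_c<1$, because $F(k)=1$.

Let $\pi_j=\mathbb P(\mathrm{Bin}(k-2,x_c/k)=j)$. Then $F''(x_c)=(1-1/k)(\pi_{r-2}-\pi_{r-1})$, and
$$1+\frac{F''(x_c)}{2W(x_c)}=\frac12+\frac{\pi_{r-2}}{2\pi_{r-1}}=\lambda .$$
Thus $1/2<\lambda<1$, and (3) has a unique solution $b\in(0,1)$.

All of this also holds for $k=\infty$. At fixed $r$, $F$ converges uniformly to its Poisson limit, so $x_c$ and $\kappa$ converge to their $k=\infty$ values.

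## Appendix B: Absence of Intermediate Plateaus

We prove (6), with $C$ uniform for $p$ near $p_c$. Brackets denote the equilibrium average over $k$ independent branches, and $\mathcal E$ is the sum of their Dirichlet forms. Let $\chi$ indicate that fewer than $r$ roots are negative.

A negative auxiliary spin turns positive at rate $q\chi$. Hence $\hat\phi(t)=p\langle u\rangle$, where $u=e^{-tH}1$ and $H$ is the operator of the form $\mathcal E(w)+q\langle\chi w^2\rangle$. In particular $\hat\phi$ is completely monotone. We have $0\le u\le1$, and the spectral theorem gives
$$\mathcal E(u)+q\langle\chi u^2\rangle\le1/t .$$

Let $\Theta_iw$ be $w$ evaluated with the root of branch $i$ set positive. A positive spin never hinders a move, so
$$\langle(\Theta_iw)^2\rangle\le\langle w^2\rangle/q,\qquad\mathcal E(\Theta_iw)\le\mathcal E(w)/q .$$
Expand
$$u=\sum_{I\subset\{1,\dots,k\}}w_I,\qquad w_I=\prod_{i\in I}(1-\Theta_i)\prod_{i\notin I}\Theta_i\,u .$$

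If $|I|<r$, then $w_I$ involves $u$ only at configurations with $\chi=1$. So $\|w_I\|_2\le C/\sqrt t$.

If $|I|\ge r$, then $|w_I|\le2^k$ and $\mathcal E(w_I)\le C/t$. Moreover, $w_I$ vanishes when any root in $I$ is positive. Let $w_I'$ be obtained by evolving the branches in $I$ for a time $h$, each killed when its root turns positive. Since $(1-e^{-x})^2\le x$,
$$\|w_I-w_I'\|_2^2\le h\,\mathcal E(w_I)\le Ch/t,\qquad|w_I'|\le2^k\prod_{i\in I}v_i .$$
Here $v_i$ is the conditional probability that root $i$ stays negative during $[0,h]$.

Let $\xi_i$ be the indicator of that event. Then $\mathbb P(\sum_i\xi_i\ge r)=F(k\hat\phi(h))$. If $\sum_i\xi_i<r$, every $I$ with $|I|\ge r$ contains an index with $\xi_i=0$. By reversibility,
$$\mathbb E[v_i(1-\xi_i)]=\langle v_i\rangle-\langle v_i^2\rangle=\hat\phi(h)-\hat\phi(2h).$$
Splitting $\langle u\rangle$ according to whether $\sum_i\xi_i\ge r$ now gives (6). The proof works for any number of branches and any threshold.

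At fixed $p<p_c$, let $t\to\infty$ and then $h\to\infty$ in (6). This gives $\hat\phi(\infty)\le pF(k\hat\phi(\infty))$, so $\hat\phi(\infty)=0$ and $\tau$ is finite.

To see that $\tau$ diverges, define $P_0=p$ and $P_{m+1}=pF(kP_m)$. This is the probability that the root belongs to a negative subtree of depth $m$ in which every internal site has $r$ children. Such a root can flip before time $t$ only after $m$ clocks have rung in succession along a path. Hence $\hat\phi(t)\ge P_m-(kt)^m/m!$. At $p_c$ we have $P_m\ge x_c/k$ for all $m$. So $\liminf_{p\uparrow p_c}\hat\phi(t)\ge x_c/k$ for every fixed $t$, and $\tau\to\infty$.

## Appendix C: The von Schweidler Law

We deduce (15) from (14) and the concavity of $\Delta$. All times below are small. Since $Q(t)\ge\Delta(t/2)^2$ and $\lambda<1$, we have $\Delta(t/2)\le(1-c)\Delta(t)$.

Put $\rho(t)=\Delta(t)/t^b$. Concavity and monotonicity give, for $u<y$,
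$$(u/y)^{1-b}\le\rho(u)/\rho(y)\le(y/u)^b .\tag{19}$$

**A mean-value property.** Fix $t$ and let $w(u)=\rho(t)u^b$. By (3), the expression $Q(t)$ computed for $w$ equals $\lambda\Delta(t)^2$. Since $Q$ comes from a symmetric bilinear form, (14) becomes
$$\int_0^t[\rho(u)-\rho(t)]\,u^b\,(\Delta'+w')(t-u)\,du=O(\Delta(t)^3).$$
The weight $u^b(\Delta'+w')(t-u)$ has total mass between $\lambda t^b\Delta(t)$ and $2t^b\Delta(t)$. Normalize it to a probability measure $\mu_t$. Then
$$\int\rho\,d\mu_t=\rho(t)\,[1+O(\Delta(t))].$$
The density of $\mu_t$ is $u^b$ times a non-decreasing function of $u$. The term $w'$ alone shows that $\mu_t([t/4,t/2])\ge c$.

On that interval $\rho(u)\ge c\rho(t)$ and $\Delta(t)-\Delta(u)\ge c\Delta(t)$. So for a large constant $\Lambda$, the functions $\rho_\pm=\rho\,e^{\pm\Lambda\Delta}$ absorb the error:
$$\rho_-(t)\le\int\rho_-\,d\mu_t,\qquad\rho_+(t)\ge\int\rho_+\,d\mu_t .$$

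**A maximum principle.** Fix $y<t$. Apply the first inequality at a point $t^*$ where $\rho_-$ is maximal on $[y,t]$, and the second at a point where $\rho_+$ is minimal. We obtain
$$\rho_-(t)\le\int\rho\,d\tilde\mu,\qquad\rho_+(t)\ge\int\rho\,d\tilde\mu' .\tag{20}$$
Here $\tilde\mu$ is $\mu_{t^*}$ conditioned on $(0,y)$, and $\tilde\mu'$ is the analogous measure for the minimum.

Both measures stochastically dominate the law on $(0,y)$ with density proportional to $u^b$. By (19),
$$\rho_-(t)\le(1+b)\rho(y),\qquad\rho_+(t)\ge\tfrac12(1+b)\rho(y).$$
Thus $\underline A=\liminf_{y\to0}\rho(y)$ is positive and $\overline A=\limsup_{y\to0}\rho(y)$ is finite.

**Convergence.** The measure $\tilde\mu$ has a non-decreasing density, so it gives mass at least $\epsilon$ to $[(1-\epsilon)y,y]$. On that interval $\rho\le(1-\epsilon)^{-b}\rho(y)$. In (20), let $y\to0$ along a sequence with $\rho(y)\to\underline A$, and then let $t\to0$. This yields
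$$\overline A\le\epsilon(1-\epsilon)^{-b}\underline A+(1-\epsilon)\overline A ,$$
that is, $\overline A\le(1-\epsilon)^{-b}\underline A$. Since $\epsilon$ is arbitrary, $\rho$ has a limit $A\in(0,\infty)$.

Finally, letting $y\to0$ in (20) gives $\rho_-(t)\le A\le\rho_+(t)$. Hence $\rho(t)=A[1+O(\Delta(t))]$, which is (15).
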